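# Random walk with random resetting to the frontier in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a walker on the $d$-dimensional lattice that, with probability $r$ per step, is moved to a uniformly chosen site on the frontier of its visited territory, and otherwise hops to a neighbor. This higher-dimensional form of resetting to the maximum was posed as an open problem by Majumdar, Sabhapandit and Schehr. For every $d$ and $0<r<1$, we prove that after $n$ steps the territory lies between two balls with radii of order $n^{1/d}$. We then find the number of steps spent per discovered site in the limit $n\to\infty$ followed by $r\to0$. It is $\pi^{-1}\ln^2(1/r)$ for $d=2$ and $\gamma_d^{-1}\ln(1/r)$ for $d\ge3$, where $\gamma_d$ is the escape probability of the simple random walk. No rule for choosing the resetting sites, however adaptive, covers a large ball at a lower leading cost. For $d\ge3$ the territory becomes a Euclidean ball in the same limit. This gives the mean first-passage time to a distant target, including its amplitude.

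## I. Introduction

A random searcher may waste its time in places it has already inspected, or wander off and miss the target altogether. Stochastic resetting, in which local motion is interrupted by long-range relocations, is a standard remedy for the second defect [1,2]. It usually aggravates the first. With resetting to a fixed site, the number of distinct sites visited in $n$ steps grows only as $(\ln n)^d$ [3]. Relocation to previously occupied positions also makes the spreading logarithmically slow [4].

Majumdar, Sabhapandit and Schehr [5] found the opposite effect for a walker on a line that resets to its rightmost visited site. Its maximum advances ballistically, with speed
$$v(r)=\frac{r(1-r)}{r-2r^2+\sqrt{r(2-r)}},$$
which behaves as $\sqrt{r/2}$ for small $r$. Can, Doan and Nguyen [6] later used renewal theory to prove laws of large numbers and central limit theorems for this walk. They also treated resetting probabilities that decay in time.

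Reference [5] ends by asking about resetting to both extremes, resetting to the boundary of the visited set in higher dimensions, and first-passage times. We know of no later treatment of the higher-dimensional model.

For $d\ge2$ the frontier is a large random set, and the renewal structure is lost. The growth is also not monotone, since adding visited sites can remove others from the frontier. The subadditivity behind the shape theorem for Eden-type growth [7] is therefore unavailable. The nearest model with a known shape appears to be internal aggregation with uniform starting points [8], in which each walker adds a single site. Recent shape theorems for excited walks [9] involve no relocation.

In this paper we obtain the growth law in every dimension, together with the counterpart of $v(r)\simeq\sqrt{r/2}$. We draw on the theory of late points of random walks [10,11], and for $d=2$ we use a theorem of Dembo, Peres, Rosen and Zeitouni [11]. For the shape, we adapt the idea from spatial epidemics that a front moves at the speed of its linearized leading edge [12].

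Section II defines the model and states the results, and Sec. III introduces the tools. Section IV treats fixed $r$. Sections V and VI derive the cost per site and the shape for small $r$. Section VII lists open questions.

## II. The model and the summary of main results

Let $x(n)\in\mathbb Z^d$ be the position of the walker, with $x(0)=0$. Let $V(n)=\{x(0),\dots,x(n)\}$ and $N(n)=|V(n)|$. The *frontier* $\partial A$ of a set $A$ consists of its sites that have a neighbor outside $A$. The dynamics is
$$x(n+1)=\begin{cases}\text{a uniform neighbor of }x(n)&\text{with probability }1-r,\\ \text{a uniform site of }\partial V(n)&\text{with probability }r.\end{cases}\tag{1}$$

We write $T(z)$ for the first-passage time to $z$, $B(\rho)$ for the Euclidean ball of radius $\rho$ in $\mathbb Z^d$, and $\Omega_d$ for the volume of the unit ball. For $d\ge3$, $\gamma_d$ is the probability that a simple random walk never returns to its starting point. Define
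$$\kappa(r)=\begin{cases}\pi^{-1}\ln^2(1/r),&d=2,\\ \gamma_d^{-1}\ln(1/r),&d\ge3.\end{cases}\tag{2}$$

**Growth at fixed $r$.** For all $d\ge1$ and $0<r<1$, there are constants $c,C>0$ such that, almost surely for all large $n$,
$$B(cn^{1/d})\subset V(n)\subset B(Cn^{1/d}),\qquad|\partial V(n)|\le n^{1-c}.\tag{3}$$
Moreover, $|x(n)|$ is of order $n^{1/d}$ and $\langle T(z)\rangle$ is of order $|z|^d$. For $d=1$, where the walker resets to either extreme, almost surely
$$N(n)/n\to v_1(r)=\tfrac12\big[\sqrt{r(2-r)}-r\big].\tag{4}$$

The next three statements hold for every $\epsilon>0$ and all $r$ below a threshold $r_0(\epsilon,d)>0$.

**Number of visited sites.** For $d\ge2$, almost surely for all large $n$,
$$(1-\epsilon)\frac{n}{\kappa(r)}\le N(n)\le(1+\epsilon)\frac{n}{\kappa(r)}.\tag{5}$$
This is our central result. Without resetting, $N(n)\simeq\pi n/\ln n$ for $d=2$ and $N(n)\simeq\gamma_dn$ for $d\ge3$ [13]. Thus resetting makes the planar growth linear. For $d\ge3$, weak resetting divides the discovery rate by $\ln(1/r)$, and in return every target is found.

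**Optimality.** Let $d\ge2$. Keep the resetting probability $r$, but let each destination be chosen by an arbitrary, possibly random, rule that depends on the past. The destination need not be a visited site. For all sufficiently large $\rho$, the time needed to visit every site of $B(\rho)$ satisfies
$$\langle T_{\rm cover}\rangle\ge(1-\epsilon)\,\kappa(r)\,|B(\rho)|.\tag{6}$$

**Shape and first-passage time.** Let $d\ge3$ and $\rho_n=[n/(\Omega_d\kappa(r))]^{1/d}$. Almost surely for all large $n$,
$$B\big((1-\epsilon)\rho_n\big)\subset V(n)\subset B\big((1+\epsilon)\rho_n\big).\tag{7}$$
For all sufficiently distant targets $z$,
$$1-\epsilon\le\frac{\gamma_d\,\langle T(z)\rangle}{\Omega_d\ln(1/r)\,|z|^d}\le1+\epsilon.\tag{8}$$
In these dimensions the rule (1) attains the bound (6) to leading order.

## III. The derivation using runs and exposures

A *run* is the part of the trajectory between two resets. It is a simple random walk killed with probability $r$ per step. Including the final reset, it takes $1/r$ steps on average. Let $G(x)$ be the mean number of visits to $x$ by a run from the origin, and set
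$$g=G(0),\qquad q(x)=\frac{G(x)}g,\qquad Q=\sum_xq(x)=\frac1{rg}.$$
A run from $x$ visits $y$ with probability $q(x-y)$. We denote by $q_S(x)$ the probability that it visits a set $S$.

We also write $\lambda=\ln(1/r)$, $L=\lfloor r^{-1/2}\rfloor$ and $p=(1-r)/(2d)$. The set $\bar S$ is $S$ together with its neighbors, and $(f,qf)=\sum_{x,y}f(x)q(x-y)f(y)$.

We use the following standard estimates [14]. As $r\to0$, $g\simeq\lambda/\pi$ for $d=2$ and $g\to1/\gamma_d$ for $d\ge3$, so $\kappa\simeq g\lambda$. For $d\ge3$, $G(x)\le C(1+|x|)^{2-d}$. In all dimensions,
$$q_S(x)\le Ce^{-c\,{\rm dist}(x,S)/L}.\tag{9}$$
For fixed $0<a<1$, the local central limit theorem gives, uniformly for bounded $|x|/L$,
$$q(x)\ge[1-o(1)]\,QL^{-d}\,\Gamma_a(x/L),\qquad \Gamma_a(X)=\int_a^{1/a}\Big(\frac d{2\pi s}\Big)^{d/2}e^{-s-d|X|^2/(2s)}\,ds.\tag{10}$$
The function $\Gamma_a$ is continuous, positive and positive definite. As $a\to0$ it increases to a probability density $\Gamma$.

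We now introduce a continuous *growth time* $t$. Each frontier site starts runs at unit rate, and each run is added instantly to the visited set $A_t$. The sequence of runs has the same law as in Eq. (1). Let $\tau_y$ be the growth time of the first visit to $y$, and define
$$\mu_t(x)=\int_0^t\mathbf 1\{x\in\partial A_s\}\,ds,\qquad H_t(y)=\sum_xq(x-y)\,\mu_t(x).\tag{11}$$
We call $H_t(y)$ the *exposure* of $y$.

Runs that visit a finite set $S$ occur at rate $\sum_{x\in\partial A_t}q_S(x)$. Therefore
$$\mathbf 1\{S\cap A_t=\emptyset\}\,\exp\Big[\sum_x\mu_t(x)q_S(x)\Big]\tag{12}$$
is a bounded martingale if it is stopped when the exponent reaches a given value. Call $y$ *$\ell$-late* if it is still unvisited when its exposure reaches $\ell$. If $y\notin A_0$ and $y$ is almost surely visited, Eq. (12) gives
$${\rm Prob}(y\text{ is }\ell\text{-late})={\rm Prob}\big(H_{\tau_y}(y)\ge\ell\big)=e^{-\ell}.\tag{13}$$

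Equations (12) and (13) also hold for an arbitrary resetting rule. In that case we insert a unit exponential waiting time before each run, and $\mu_t(x)$ is the time spent waiting with $x$ as the next starting site.

## IV. The case of fixed $0<r<1$

In this section the constants may depend on $r$.

### A. Linear growth

For any stopping time $s$, conditionally on the past,
$${\rm Prob}(z\notin A_{s+\rho})\le e^{-c\rho}\quad\text{if }\rho\ge C\,{\rm dist}(z,A_s),\tag{14}$$
$${\rm Prob}(z\in A_{s+\rho})\le Ce^{-c\,{\rm dist}(z,A_s)}\quad\text{if }{\rm dist}(z,A_s)\ge C\rho.\tag{15}$$

To prove Eq. (14), note that the visited site nearest to an unvisited $z$ in lattice distance is on the frontier. It starts runs whose first hop is towards $z$ at rate at least $p$. The time to reach $z$ is thus dominated by a sum of independent exponential variables. The constants in Eq. (14) are uniform for $r\le1/2$.

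To prove Eq. (15), choose $a>0$ with $C_a=\sum_yq(y)e^{a|y|}<\infty$. The sum $Y_t=\sum_{y\in A_t}e^{-a|y-z|}$ has drift at most $C_aY_t$. It starts below $Ce^{-a\,{\rm dist}(z,A_s)/2}$ and is at least $1$ once $z$ is visited. Markov's inequality gives the claim.

It follows that $B(ct)\subset A_t\subset B(Ct)$ with probability at least $1-Ce^{-ct}$.

In the walker's own time, any two consecutive steps consist of a reset followed by a discovery with conditional probability at least $rp$. Hence $cn\le N(n)\le n+1$, except with probability $Ce^{-cn}$. For each $n$ and $t$, one of the sets $V(n)$ and $A_t$ contains the other. Comparing their sizes gives the inclusions in Eq. (3), with failure probability $C\exp(-cn^{1/d})$.

This bound makes $T(z)/|z|^d$ uniformly integrable and shows that $\langle T(z)\rangle$ is of order $|z|^d$. The current run has length $O(\ln n)$ almost surely and began on the frontier, so $|x(n)|$ is of order $n^{1/d}$.

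### B. The frontier is thin

Apply Eqs. (14) and (15) with a union bound over sites and integer times. Outside an event whose probability decays faster than any power of $t$, we obtain:

(R) For all $s\le3t$ and $\ln^2t\le\rho\le3t$, the set $A_{s+\rho}$ contains the $c\rho$-neighborhood of $A_s$ and lies in its $C\rho$-neighborhood.

We claim that (R) implies
$$\#\{y:|\tau_y-s|\le\rho\}\le Ct^d(\rho/t)^c\qquad\text{for }s\le t,\ \ \ln^2t\le\rho\le t.\tag{16}$$

Let $S$ be the set on the left. Take $y\in S$ and $4\rho\le\sigma\le s$. Some site of $A_{s-\sigma}$ lies within $2C\sigma$ of $y$. The ball of radius $c\sigma/2$ around that site is filled by time $s-\sigma/2$, so it misses $S$.

Consequently there is an integer $M$ with the following property. If a cube with side between $M^2\rho$ and $s$ is divided into $M^d$ equal subcubes, at least one subcube misses $S$. Since $S\subset B(C(s+\rho))$, iterating this subdivision proves Eq. (16). When $s<M^2\rho$, the inclusion alone suffices.

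Under (R), every $y\in\partial A_t$ has $\tau_y\ge t-\ln^2t$. Equation (16) and the bound on run lengths now give the second part of Eq. (3).

### C. One dimension

A run extends the visited interval, at the end where it starts, by an independent amount with mean $\sum_{x\ge1}q(x)=(Q-1)/2$. The interval grows linearly, so only finitely many runs reach its other end. Hence $v_1=r(Q-1)/2$, and $g=[r(2-r)]^{-1/2}$ gives Eq. (4).

One checks that $1/v_1=1/v+2r/(1-r)$. The extra term arises because Ref. [5] forbids resets while the walker stands at the maximum.

## V. The limit $r\to0$ and the cost per site

Here $d\ge2$, and $o(1)$ refers to $r\to0$ with the other parameters fixed. In Secs. V A–D, the initial set $A_0$ is any finite nonempty set, and all estimates are uniform in it.

Let $\Lambda$ be a cube of side $KL$, and put
$$u=\lambda|\Lambda|/Q.$$
A total of $u$ runs corresponds to $g\lambda\simeq\kappa$ steps per site of $\Lambda$. We will show that, given $\epsilon$, for $K$ large and then $r$ small,
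$$\big\langle|\mu_\infty(\Lambda)/u-1|\big\rangle\le\epsilon\qquad\text{if }A_0\cap\Lambda=\emptyset.\tag{17}$$

### A. An upper bound within a factor of two

Fix $\delta>0$ and set $k(x)=(1-\delta/2)QL^{-d}\Gamma_a(x/L)$. By Eq. (10), for small $r$,
$$k(x-x')\le q(y-x')\quad\text{for all }x,x'\in\Lambda\text{ and all neighbors }y\text{ of }x.\tag{18}$$
If $a$ is small and $K$ is large, every measure $\nu\ge0$ on $\Lambda$ satisfies
$$(\nu,k\nu)\ge(1-\delta)\,Q\,\nu(\Lambda)^2/|\Lambda|.\tag{19}$$
To see this, let $\Lambda'$ be $\Lambda$ enlarged by $\sqrt K L$ on each side. Apply the Cauchy–Schwarz inequality for the kernel $k$ to $\nu$ and the Lebesgue measure on $\Lambda'$. The cross term is $\nu(\Lambda)\int k$ up to a relative error that vanishes as $K\to\infty$. The energy of the Lebesgue measure is at most $|\Lambda'|\int k$.

Now take a threshold function $f(t)\in(0,1]$. We *discard* the time spent on the frontier by $x\in\Lambda$ whenever $x$ has an unvisited neighbor $y$ with $H_t(y)>\lambda f(t)$. Let $\nu_t$ be the retained part of $\mu_t$ on $\Lambda$, and let $m(t)=\nu_t(\Lambda)/u$.

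Whenever $\nu_t(x)$ increases, $x$ has an unvisited neighbor $y$ with $H_t(y)\le\lambda f(t)$. Equation (18) then gives $(k*\nu_t)(x)\le\lambda f(t)$. Thus $d(\nu_t,k\nu_t)\le2\lambda f(t)\,d\nu_t(\Lambda)$, and Eq. (19) yields
$$\frac{1-\delta}2\,m(\infty)^2\le\int_0^\infty f(t)\,dm(t).\tag{20}$$
In particular, $m(\infty)\le2/(1-\delta)$.

Take $f\equiv1$. While $y$ is unvisited, each visited neighbor raises $H_t(y)$ at rate at least $p$. By Eq. (13), the mean time discarded because of $y$ is at most
$$\big\langle(H_{\tau_y}(y)-\lambda)^+\big\rangle/p=r/p.\tag{21}$$
The sum over $y\in\bar\Lambda$ is $o(u)$. Hence, for any fixed $K\ge K_0(d)$ and small $r$,
$$\langle\mu_\infty(\Lambda)\rangle\le3u.\tag{22}$$

### B. A lower bound for $d\ge3$

Assume that $A_0\cap\Lambda=\emptyset$. Let $t_0\le\infty$ be the time at which $\mu_t(\Lambda)$ reaches $\delta u$. By Eq. (10), there is $\eta=\eta(K,\delta)>0$ such that
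$$H_{t_0}(y)\ge\eta\lambda\quad\text{for all }y\in\Lambda,\qquad\text{if }t_0<\infty.\tag{23}$$
This subsection and the next prove that, for each fixed $0<\theta<1$,
$$\Big\langle\sum_x\mu_t(x)q_\Lambda(x)\Big\rangle\ge[\theta-o(1)]\,u\qquad\text{at }t=t_0+r^{1-\theta}.\tag{24}$$
The left side is the mean number of runs that have visited $\Lambda$ by time $t$. The optimality bound (6) is obtained along the way.

Let $d\ge3$, $0<\alpha<1$ and $\ell=\alpha\lambda$. For $y\in\Lambda$, set $w_y=e^\ell\,\mathbf 1\{y\text{ is }\ell\text{-late}\}$. This is the final value of the stopped martingale (12) for $S=\{y\}$, which we call $M_y$. In particular $\langle w_y\rangle=1$.

While neither factor is stopped, the relative drift of $M_yM_z$ equals the rate of runs that visit both $y$ and $z$. By the Markov property, this rate is at most $q(y-z)\,\partial_t[H_t(y)+H_t(z)]$. Once either factor is stopped, the drift vanishes. Therefore
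$$\langle w_yw_z\rangle\le\min\big(e^\ell,\ e^{2\ell q(y-z)}\big).$$
Only $O(\lambda^6)$ displacements have $q>\lambda^{-2}$, and $Q$ is of order $1/r$. It follows that
$$\langle(w,qw)\rangle\le|\Lambda|\big[e^{2/\lambda}Q+C\lambda^6r^{-\alpha}\big]=[1+o(1)]\,Q|\Lambda|.\tag{25}$$

Let $S$ be the set of $\ell$-late sites of $\Lambda$ that have been visited by time $t$. On $S$ we have $H_t\ge\ell$. Decomposing a run at its last visit to a given set gives $q_S=q*e$, where $e\ge0$ is supported on $S$ and $q*e=1$ on $S$.

The kernel $q$ has a positive Fourier transform. For any $\phi$ supported on $S$, expanding $(\phi-e,q(\phi-e))\ge0$ gives $\sum e\ge2\sum\phi-(\phi,q\phi)$. With $\phi=w\mathbf 1_S/Q$ we obtain
$$\sum_x\mu_t(x)q_\Lambda(x)\ge\sum_{y\in S}e(y)H_t(y)\ge\frac\ell Q\Big[2\sum_{y\in S}w_y-\frac{(w,qw)}Q\Big].\tag{26}$$

*Proof of Eq. (6) for $d\ge3$.* Equations (25) and (26) hold for any finite $\Lambda$ disjoint from $A_0$, and for any rule that covers it almost surely. Take $\Lambda=B(\rho)\setminus\{0\}$, and let $t$ be the time at which it is covered. Then $S$ contains all late sites, so the mean number of runs is at least $[\alpha-o(1)]\lambda|\Lambda|/Q$. By Wald's identity,
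$$\langle T_{\rm cover}\rangle\ge[\alpha-o(1)]\,g\lambda|\Lambda|-1/r.$$
Taking $\alpha$ close to $1$ and $\rho$ large gives Eq. (6).

*Proof of Eq. (24) for $d\ge3$.* Take $\alpha<\theta$, and decrease $\eta$ so that $\eta\le\alpha$. By Eqs. (25) and (26), it suffices to show that the late sites still unvisited at time $t$ have mean total weight $o(|\Lambda|)$. There are none if $t_0=\infty$. Sites on the surface of $\Lambda$ are negligible, and the others fall into two classes.

First, suppose that $y$ has no visited neighbor at time $t_0$. By Eq. (23), the set $\bar y$ is unvisited when $H(y)$ reaches $\eta\lambda$. For $x\notin\bar y$ we have $q(x-y)\le(1-\gamma_d)q_{\bar y}(x)$. By Eq. (12), this event has probability at most $e^{-\eta\lambda/(1-\gamma_d)}$. Since $M_y=e^{\eta\lambda}$ at that moment, the event contributes at most $r^{\eta\gamma_d/(1-\gamma_d)}=o(1)$ to $\langle w_y\rangle$.

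Second, suppose that $y$ has a visited neighbor at time $t_0$. That neighbor stays on the frontier throughout $[t_0,t]$. There are therefore at most $2d\,\mu_\infty(\Lambda)/r^{1-\theta}$ such sites, each of weight $r^{-\alpha}$. By Eq. (22), their mean total weight is $O(\lambda r^{\theta-\alpha}|\Lambda|)=o(|\Lambda|)$.

Letting $\alpha\uparrow\theta$ proves Eq. (24).

### C. The lower bound for $d=2$

Late sites cluster in the plane, and the argument for Eq. (25) no longer applies. We compare the runs with a walk on a torus instead.

Fix $0<\eta\le\alpha<1$ and $0<b<1/2$. Choose $\alpha<\alpha_1<\alpha_2<\beta^2<1$, with $\beta>1/2$, such that
$$2\beta-2\alpha_2/\beta>2-2\alpha-\eta b.\tag{27}$$
This holds when $\alpha_2$ is near $\alpha$ and $\beta$ is near $1$. Put $\Delta=(1-\beta)/2$.

Let $D\subset D'$ be the discs of radii $L^\beta$ and $L^{\beta+\Delta}$ around a site $y$. An *excursion* lasts from an arrival at the boundary of $D$ until the next exit from $D'$. We use three results of Ref. [11]:

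1. For a simple random walk on the torus of side $L$, the number of sites of $D$ unvisited at time $\alpha_2(4/\pi)(L\ln L)^2$ is $L^{2\beta-2\alpha_2/\beta+o(1)}$ in probability (Theorem 1.2).
2. On this torus, $\mathcal N\to\infty$ successive excursions and returns take time $[1+o(1)](2/\pi)\mathcal NL^2\Delta\ln L$ in probability (Lemma 3.2).
3. Start a walk on the circle of radius $L^{\beta+\Delta/2}$ and condition it to reach $D$ before leaving $D'$. Its arrival law depends on the starting point only through a factor $1+O(\lambda L^{-\Delta/2})$ (Lemma 2.2).

Call $y$ *clean* at time $t$ if $A_0\cap D'=\emptyset$, $\mu_t(D')\le1$, and no run has yet started or ended in $D'$.

**Claim.** For any resetting rule, outside an event of probability $o(1)$, the following hold at every time $t$ at which $y$ is clean and $H_t(y)\le\alpha\lambda$.

(i) The disc $D$ is not covered.

(ii) If $H_s(y)\ge\eta\lambda$ for some $s\le t$, then at least $L^{2-2\alpha-b}$ sites of $D\setminus A_t$ lie within distance $L^b$ of $A_s$.

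*Proof.* We first count excursions. Each visits $y$ on average $(2/\pi)\Delta\ln L+O(1)\simeq\Delta g$ times. Killing changes this by only $O(\lambda rL^{2\beta+2\Delta})=o(1)$. A run from $x\notin D'$ therefore makes $[1+o(1)]\,q(x-y)/\Delta$ excursions on average.

After any exit from $D'$, the mean number of further excursions is bounded. So the second moment of the number per run is at most a constant times its mean. The compensated total count thus has variance $O(\lambda)$ until $H(y)$ reaches $\alpha\lambda$. By Doob's inequality, with probability $1-o(1)$ the count is $H_t(y)/\Delta+o(\lambda)$ at all the times considered. Hence at most $\mathcal N_1=\lceil\alpha_1\lambda/\Delta\rceil$ excursions occur by time $t$. In case (ii), at least $\mathcal N_0=\lfloor\eta\lambda/(2\Delta)\rfloor$ occur by time $s$.

Next, generate each passage from the intermediate circle to the outside of $D'$ as an unkilled walk, and draw the killing independently. While $y$ is clean, no passage is cut short. By result 3, the first $\mathcal N_1$ excursions can be coupled to an independent, identically distributed sequence with failure probability $o(1)$. The same is true for a torus walk started outside $D'$.

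By result 2, the torus walk completes $\mathcal N_1$ excursions before the time in result 1. Thus $\mathcal N_1$ independent excursions miss at least $L^{2\beta-2\alpha_2/\beta-o(1)}$ sites of $D$, with probability $1-o(1)$. This proves (i).

Finally, fix $z\in D$. By the logarithmic formula for hitting probabilities in an annulus [14], one excursion hits $z$ with probability at least
$$[\Delta-o(1)]/(\beta+\Delta)\ge\Delta.$$
It comes within $L^b$ of $z$ with probability at least
$$[\Delta-o(1)]/(\beta+\Delta-b)\ge\Delta(1+b).$$
Consider the sites that are missed by all $\mathcal N_1$ excursions and are not approached within $L^b$ by the first $\mathcal N_0$. Their mean number is at most
$$|D|\,e^{-\Delta\mathcal N_1-\Delta b\mathcal N_0}\le CL^{2-2\alpha-\eta b}.$$
By Eq. (27) and Markov's inequality, they form a negligible fraction of the missed sites. This proves (ii). ∎

*Proof of Eq. (24) for $d=2$.* We may assume that its left side is at most $u=O(\lambda^2|\Lambda|/L^2)$. This also bounds $\langle\mu_t(\Lambda)\rangle$ and the mean number of runs that start or end in $\Lambda$. A fraction $1-o(1)$ of the sites $y\in\Lambda$ have $D'\subset\Lambda$. Averaged over these sites, the probability of not being clean is $O(\lambda^2L^{2\beta+2\Delta-2})=o(1)$.

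Take $\alpha<\theta$, $b=(\theta-\alpha)/2$, and $\eta\le\alpha$ satisfying Eq. (23). Suppose that $y$ is clean, that $H_t(y)\le\alpha\lambda$, and that the conclusions of the Claim hold. Part (i) excludes $t_0=\infty$. Part (ii), with $s=t_0$, gives at least $cL^{2-2\alpha-3b}$ frontier sites in $\Lambda$ throughout $[t_0,t]$. Hence
$$\mu_t(\Lambda)\ge cL^{2-2\alpha-3b}\,r^{1-\theta}\ge c'L^{(\theta-\alpha)/2}.$$
This has probability $o(1)$, because $\langle\mu_t(\Lambda)\rangle=O(\lambda^2)$.

Consequently $\sum_{y\in\Lambda}\langle H_t(y)\rangle\ge[\alpha-o(1)]\lambda|\Lambda|$. Since $\sum_{y\in\Lambda}q(x-y)\le Q\,q_\Lambda(x)$, Eq. (24) follows on letting $\alpha\uparrow\theta$.

*Proof of Eq. (6) for $d=2$.* Repeat this argument with $\Lambda=B(\rho)\setminus\{0\}$, $\rho\ge L$, and with $t$ the time at which $\Lambda$ is covered. Only part (i) is needed. The mean number of runs is again at least $[\alpha-o(1)]\lambda|\Lambda|/Q$, and Wald's identity gives Eq. (6).

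### D. Removing the factor of two

Take $\delta=1/J$ with $J\ge3$ an integer, and set $t_j=t_0+r^{1-j\delta}$ for $1\le j<J$. We apply Sec. V A to the frontier time after $t_0$, with
$$f(t)=j\delta\ \text{ on }[t_{j-1},t_j),\qquad f(t)=1\ \text{ for }t\ge t_{J-1}.$$

Time is discarded in the $j$th interval only next to a $j\delta\lambda$-late site. By Eq. (13), its mean is at most $2d|\bar\Lambda|\,r^{j\delta}r^{1-j\delta}=o(u)$. Equation (21) handles the final interval. Hence, for all $t$,
$$0\le\mu_t(\Lambda)/u-m(t)\le\delta+\mathcal E,\qquad\langle\mathcal E\rangle=o(1).\tag{28}$$

Apply Eq. (22) to a tiling by cubes of side $K_0L$, and use Eq. (9). This shows that the sites $x\notin\Lambda$ contribute at most $Cu/K$ to Eq. (24). For $K$ large and $r$ small, Eqs. (24) and (28) therefore give
$$\langle m(t_j)\rangle\ge(j-3)\delta.\tag{29}$$

Write $m=m(\infty)\le3$. Summation by parts turns Eq. (20) into
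$$\frac{1-\delta}2\,m^2\le m-\delta\sum_{j=1}^{J-1}m(t_j).$$
By Eq. (29), the subtracted term has mean at least $\tfrac12-4\delta$. Thus $\langle(m-1)^2\rangle\le17\delta$. Together with Eq. (28), this proves Eq. (17).

### E. Summing over cubes

Fix $K$ and a small $r$ for which Eq. (17) holds, and let $t\to\infty$. Tile the lattice with cubes $\Lambda$, ignoring the finitely many within distance $\lambda L$ of the origin.

Let $s_\Lambda$ be the first time at which a site within $\lambda L$ of $\Lambda$ is visited, and let $s'_\Lambda$ be the time at which $\bar\Lambda$ is covered. The error $e_\Lambda=|\mu_\infty(\Lambda)/u-1|$ is determined at time $s'_\Lambda$. Since $\mu_\infty(\Lambda)\le|\Lambda|(s'_\Lambda-s_\Lambda)$, it has an exponential tail by Eq. (14).

Condition on $s_\Lambda$ and on the history strictly before it. By Eq. (9), the run at time $s_\Lambda$ reaches $\Lambda$ with probability at most $Ce^{-c\lambda}$. Restart the process after this run, using Eq. (22) if it reaches $\Lambda$ and Eq. (17) otherwise. For small $r$, the conditional mean $\hat e_\Lambda$ of $e_\Lambda$ is at most $2\epsilon$.

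Set $Z_t=\sum_{s_\Lambda\le t}(e_\Lambda-\hat e_\Lambda)$. A pair of cubes contributes zero to $\langle Z_t^2\rangle$ on the event that their intervals $[s_\Lambda,s'_\Lambda]$ are disjoint. Under (R) there are $O(t^d)$ intervals, each of length $O(\ln^2t)$. By Eq. (16), each meets at most $t^{d-c}$ others. The failure of (R) contributes negligibly, by the exponential tails in Eqs. (14) and (15). Hence $\langle Z_t^2\rangle\le t^{2d-c'}$.

The Borel–Cantelli lemma gives $Z_t=o(t^d)$ almost surely along $t=j^\sigma$, for any $\sigma>1/c'$. By Eq. (16), only $o(t^d)$ cubes have $s_\Lambda$ between consecutive times of this sequence. Likewise, the cubes started but unfinished at time $t$ contribute $o(t^d)$ to both the volume and $\mu_\infty$. Since $|A_t|$ is of order $t^d$, we obtain
$$\limsup_{t\to\infty}\Big|\frac{Q\,\mu_t(\mathbb Z^d)}{\lambda|A_t|}-1\Big|\le2\epsilon\qquad\text{almost surely}.\tag{30}$$

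The number of runs by time $t$ is a unit Poisson process evaluated at $\mu_t(\mathbb Z^d)$. The number of steps is therefore asymptotic to $\mu_t(\mathbb Z^d)/r$. Since $\lambda/(rQ)=g\lambda\simeq\kappa$ and single runs are negligible, Eq. (30) proves Eq. (5).

## VI. The limit $r\to0$ and the shape for $d\ge3$

We show that, to leading order as $r\to0$, the set $A_t$ spreads at the same speed in all directions.

### A. Outer bound

Let $\omega$ be the set visited by a run from $x$. We have $y\in\partial\omega$ exactly when the run visits $y$ but not all of $\bar y$. Inclusion–exclusion and the last-visit decomposition give
$${\rm Prob}(y\in\partial\omega)=\sum_{|z|\le1}a_z\,G(y+z-x).\tag{31}$$
The $a_z$ are finite linear combinations of escape probabilities, so they converge as $r\to0$. Their limiting sum $\chi$ is the number of frontier sites per step of a long free walk, a quantity studied in Ref. [15]. It is positive, because a run that hits one of two adjacent sites first misses the other with probability at least $\gamma_d$.

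Since $\partial(A\cup\omega)\subset\partial A\cup\partial\omega$, Eq. (31) and Gronwall's inequality give, for $|\xi|^2<2d$,
$$\Big\langle\sum_{y\in\partial A_t}e^{\xi\cdot y/L}\Big\rangle\le\exp\Big\{\frac{\chi t}r\big[\hat\Gamma(\xi)+o(1)\big]\Big\},\qquad\hat\Gamma(\xi)=\frac1{1-|\xi|^2/(2d)}.$$
Here $\hat\Gamma$ is the Laplace transform of $\Gamma$. Define
$$c_*=\min_{0<|\xi|^2<2d}\frac{\hat\Gamma(\xi)}{|\xi|}=\frac32\sqrt{\frac3{2d}},\qquad v_*=\frac{c_*\chi L}r.$$
The extreme points of $A_t$ lie on its frontier. Markov's inequality in a finite net of directions therefore gives, for small $r$ and almost surely for large $t$,
$$A_t\subset B\big((1+\epsilon)v_*t\big).\tag{32}$$

### B. The frontier in a sparsely visited cell

Divide the lattice into cubic cells $\mathcal C$ of side $\lfloor hL\rfloor$, where $h\sqrt d\le1$. From any site of $\bar{\mathcal C}$, a run makes on average at least $c|\mathcal C|^{2/d}$ visits to $\mathcal C$. It makes at most $C|S|^{2/d}$ visits on average to any set $S$. Conditioning on the first entry into $\bar{\mathcal C}$ gives, for all $x$ and all $S\subset\bar{\mathcal C}$,
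$$\sum_{y\in S}G(y-x)\le C\Big(\frac{|S|}{|\mathcal C|}\Big)^{2/d}\sum_{y\in\mathcal C}G(y-x).\tag{33}$$

**Claim.** Given $\epsilon'>0$, there is $\eta_1\in(0,1/2)$ with the following property. If $\bar{\mathcal C}$ is initially unvisited, then with probability $1-O(r^{20})$, at all times at which $\sum_{y\in\bar{\mathcal C}}H_t(y)\le\eta_1|\mathcal C|$,
$$|A_t\cap\bar{\mathcal C}|\le2\eta_1|\mathcal C|,\qquad|\partial A_t\cap\mathcal C|\ge(1-\epsilon')\chi g\sum_{y\in\mathcal C}H_t(y)-\frac{|\mathcal C|}\lambda.\tag{34}$$

*Proof.* A run changes either count by at most a constant times its length after entering $\bar{\mathcal C}$. This length has $j$th moment $O(L^{2j})$. Since $q_{\bar{\mathcal C}}(x)\le C(h)L^{-2}\sum_{y\in\mathcal C}q(x-y)$, the integrated rate of such runs is $O(L^{d-2})$ over the times considered.

The Burkholder–Rosenthal inequality [16] bounds the $j$th moment of the supremum of each compensated count by $O(L^{j(d+2)/2})$. We have $(d+2)/2<d$. Taking $j$ large, both compensated counts stay below $|\mathcal C|/\lambda$ in absolute value with the stated probability.

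The compensator of the first count is at most $\sum_{\bar{\mathcal C}}H_t$, which gives the first inequality.

A run increases the second count by at least $|\partial\omega\cap\mathcal C|$ minus twice the number of $y\in\mathcal C$ for which $\bar y$ meets both $A_t$ and $\omega$. By Eqs. (31) and (33), the first term has mean $[\chi+o(1)]\sum_{\mathcal C}G(y-x)$, since the shifts by $z$ affect only a surface layer.

For the subtracted term, at most $C\eta_1|\mathcal C|$ sites $y$ have $\bar y$ meeting $A_t$, and $q_{\bar y}(x)\le q(x-y)/p$. By Eq. (33), its mean is at most $C\eta_1^{2/d}\sum_{\mathcal C}G(y-x)$. Choosing $\eta_1$ small and integrating over time gives the second inequality. ∎

### C. Inner bound

If a set $S$ lies within distance $RL$ of $y$, then
$$H_t(y)\ge c(R)\,L^{-d}\sum_{z\in S}H_t(z).\tag{35}$$
Indeed, $\sum_{z\in S}q(x-z)\le Q\,q_S(x)$, while the Markov property and Eq. (10) give $q(x-y)\ge c(R)QL^{-d}q_S(x)$.

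Call $X\in\mathbb R^d$ *seeded* if $H_t(y)\ge\eta$ for all $y$ with $|y/L-X|\le2$. The level $\eta$ is chosen below. Fix $0<c_1<c_*$. We show that seeding advances at speed at least $c_1\chi L/r$.

Consider the measure $\sum_{j\ge0}s^j\Gamma^{*j}/j!$, which is $e^s$ times a compound Poisson law. For $c_1<c_2<c_*$ we have $\inf_\xi[\hat\Gamma(\xi)-c_2|\xi|]>0$. By Cramér's theorem, the mass of this measure near distance $c_2s$ grows exponentially in $s$. Its density is a mixture of centered Gaussians, so it decreases with the radius. The density therefore tends to infinity uniformly within distance $c_1s+2$ of the origin.

We can thus fix a duration $s_*$ with the following property. If $|X_1-X_0|=c_1s_*$, the solution of $\partial_sU=\Gamma*U$ started from the indicator of the unit ball at $X_0$ has, at time $s_*$, integral at least $3/c_0$ over the unit ball at $X_1$. Here $c_0$ is the constant in Eq. (35) for $R=4$.

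Now restrict the equation to the window $|X-X_0|\le R$, and replace $\Gamma$ by
$$\Gamma^-(X)=(1-\epsilon')^2\min_{|X'-X|\le2h\sqrt d}\Gamma_a(X').$$
By monotone convergence, the integral remains at least $2/c_0$ for suitably small $\epsilon',a,h$ and large $R$. These choices do not depend on the direction of $X_1-X_0$.

Suppose that $X_0$ is seeded and that the Claim of Sec. VI B holds in all cells meeting its window. We assert that $X_1$ is seeded a time $s_*r/\chi$ later.

If it is not, Eq. (35) bounds the total exposure of these cells and their neighboring sites by $C(R)\eta L^d$. For $\eta$ small, Eq. (34) therefore applies in all of them throughout this interval. Let $U(X,s)$ be the mean exposure of the cell containing $LX$, with time measured in units of $r/\chi$. Equations (10), (11) and (34), together with $gQ=1/r$, give
$$\partial_sU(X,s)\ge\int_{|X'-X_0|\le R}\Gamma^-(X-X')\,U(X',s)\,dX'-o(1)$$
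in the window. Initially $U\ge\eta$ on the unit ball at $X_0$. Its final integral over the unit ball at $X_1$ is thus at least $2\eta/c_0-o(1)$. Equation (35) then shows that $X_1$ is seeded, a contradiction.

It remains to iterate. Fix a target $z$ and a stopping time at which ${\rm dist}(z,A_t)\ge2r^{-3}$, and restart the exposures from zero. The open ball around $z$ that extends to the nearest visited site is unvisited. Along the radius from that site to $z$, place points $LX_0,LX_1,\dots$ with spacing $c_1s_*L$. Start at depth $(R+3)L$ and stop just beyond depth $r^{-3}+L$.

All $O(r^{-3})$ cells in the corresponding windows are initially unvisited. The Claim holds in all of them with probability $1-O(r^{17})$. By Eq. (14), the cell at $LX_0$ is filled in mean time $O(L)$. Its total exposure, including that of adjacent sites, then exceeds $\eta_1|\mathcal C|$ by Eq. (34). For $\eta$ small, Eq. (35) shows that $X_0$ is seeded.

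Seeding now advances along the chain. When it reaches the last point, the exponent in Eq. (12) for the last cell is at least $\eta|\mathcal C|/Q\ge cL^{d-2}$. That cell has therefore been visited, except with probability $e^{-cL^{d-2}}$.

On the exceptional events we use Eq. (14), by which the time needed to gain a distance $r^{-3}$ has second moment $O(r^{-6})$. Their contribution is negligible by the Cauchy–Schwarz inequality. The conditional mean time to reduce ${\rm dist}(z,A_t)$ by $r^{-3}$ is thus at most
$$[1+o(1)]\,\frac{r^{-3}}{c_1\chi L/r}.$$

Now fix a small $r$. These successive times have uniform conditional exponential tails by Eq. (14), as does the time for the final stretch. A Chernoff bound gives
$${\rm Prob}\big[\tau_z>(1+\epsilon)|z|\,r/(c_1\chi L)\big]\le Ce^{-c|z|}.$$
Take $c_1$ close to $c_*$ and sum over $z$. After relabeling $\epsilon$, we obtain $B((1-\epsilon)v_*t)\subset A_t$ almost surely for large $t$.

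Together with Eq. (32), this places the territory between two nearly equal balls. Equation (5) fixes its volume, which proves Eq. (7). Equation (8) follows from the uniform integrability in Sec. IV A. The same argument applies to the cover time of $B(\rho)$ and shows that the bound (6) is attained to leading order.

## VII. Conclusion

Resetting to the frontier gives an exhaustive search with linear growth of the territory in every dimension. As $r\to0$, the discovery rate behaves as $\sqrt{r/2}$ on the line, $\pi/\ln^2(1/r)$ in the plane, and $\gamma_d/\ln(1/r)$ in higher dimensions. The factor $\ln(1/r)$ is the exposure needed to reduce the density of unvisited sites to about $r$. Beyond that point, one run per remaining site adds only a bounded cost per site of the territory. Equation (6) shows that no choice of resetting sites avoids the leading cost.

For $d\ge2$ our amplitudes are sharp only as $r\to0$. We have not shown that $N(n)/n$ or the rescaled territory converges at fixed $r$. The asymptotic roundness in $d=2$ also remains open, since the concentration estimate of Sec. VI B requires $d\ge3$. It would also be interesting to determine the fluctuations of $N(n)$, which would extend the diffusion coefficient of Ref. [5] to higher dimensions.
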